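\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[left=2cm,right=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}

\title{A stochastic nonlinear Schr\"odinger equation without strong solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

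\begin{document}

\begin{abstract}
We construct a bounded planar domain on which the defocusing cubic Schr\"odinger equation with Neumann boundary conditions and linear multiplicative Stratonovich noise has global martingale solutions in $H^1$ but, for a dense set of initial values, no stochastically strong solution on any time interval. The noise consists of one Brownian motion and may be arbitrarily weak, and $H^1$ is compactly embedded in $L^p$ for a prescribed large $p$. In fact, for every solution and almost every time, the conditional law of the solution given the whole Brownian path has no atoms. The proof combines approximate eigenfunctions, an averaging argument which uses only the $H^1$-bound of the solution, and an induction which transports the discrepancy of two solutions from arbitrarily small scales to a fixed one.
\end{abstract}
\maketitle

\section{Introduction}

We ask whether martingale solutions of the stochastic nonlinear Schr\"odinger equation (NLS) can be replaced by stochastically strong ones. Consider the defocusing cubic equation
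\begin{equation}\label{NLS}
\left\{\begin{aligned}
\df u(t)&=\big(-\im Au(t)-\im |u(t)|^2u(t)\big)\df t-\im\sigma Vu(t)\circ\df\beta(t),\\
u(0)&=u_0,
\end{aligned}\right.
\end{equation}
in the energy space $H^1(M)$. Here $A=-\Delta_N$ is the Neumann Laplacian on a domain $M\subset\R^2$, $V$ is a real function, $\sigma\in\R$, and $\beta$ is a real Brownian motion. A solution is \emph{strong} if it is adapted to the augmented filtration of $\beta$. The following theorem answers the question in the negative.

\begin{Theorem}\label{main}
Let $p\in[6,\infty)$. There are a bounded simply connected domain $M\subset\R^2$, a real function $V\in C(\overline M)\cap H^{1,q}(M)$ with some $q>2$, and a dense set $\mathcal D\subset H^1(M)$ with the following properties.
\begin{itemize}
\item[a)] The embedding $H^1(M)\hookrightarrow L^p(M)$ is compact, and multiplication by $V$ is bounded on $H^1(M)$.
\item[b)] For all $u_0\in H^1(M)$, $\sigma\in\R$, and $T>0$, equation \eqref{NLS} has a martingale solution on $[0,T]$ which conserves the $L^2$-norm and satisfies $\E\sup_{t\le T}\norm{u(t)}_{H^1}^r<\infty$ for all $r<\infty$.
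\item[c)] Let $u_0\in\mathcal D$, $\sigma\ne0$, $T>0$, and let $u$ be any martingale solution on $[0,T]$. Then, for almost every $t\in[0,T]$, the conditional law of $u(t)$ given $(\beta(t'))_{t'\le T}$ almost surely has no atoms. In particular, \eqref{NLS} has no strong solution on $[0,T]$.
\end{itemize}
\end{Theorem}

Item c) requires neither an energy inequality nor moment bounds. It has the following consequence.

\begin{Corollary}\label{cor}
Let $u_0\in\mathcal D$ and $\sigma\ne0$. Then pathwise uniqueness fails for \eqref{NLS}. Moreover, no sequence of $\beta$-measurable processes converges in probability in $C([0,T],L^2(M))$ to a martingale solution driven by $\beta$.
\end{Corollary}

Our starting point is the work of Hornung \cite{H}, which continues that of Brze\'zniak, Hornung, and Weis \cite{BHW1}. There, martingale solutions of the subcritical stochastic NLS are constructed by compactness on very general domains and manifolds. The price for this generality is the Skorohod step, which changes the probability space and does not yield a function of the noise. Theorem~\ref{main} shows that this is a feature of the equation and not only of the method. For $\sigma=0$, item b) provides a deterministic solution. Thus an arbitrarily weak noise destroys strong solvability, and no approximation scheme driven by $\beta$ can restore it.

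Let us be precise about the scope of the example. It satisfies the hypotheses of \cite{H} on the embeddings, the nonlinearity, and the noise. However, $M$ is not Lipschitz and the Gaussian heat kernel bounds of \cite{H} are not available, so we include a proof of b). Some irregularity is necessary. On a bounded planar Lipschitz domain, the argument of Vladimirov \cite{V} and Ogawa, Ozawa \cite{OO} gives pathwise uniqueness, since the noise cancels in the $L^2$-distance of two solutions. We do not decide whether strong solutions always exist in the four cases of \cite[Theorem 1.1]{H}, for instance on Dirichlet domains in dimension three.

We next sketch the proof. The domain is a chain of shrinking squares joined by thin passages. The $n$-th square carries an approximate eigenfunction with frequency $\omega_n$, and these frequencies are lacunary. The corresponding amplitudes $z_n$ behave qualitatively like the solution of
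\[
\df z_n=-\im(\omega_n+|z_n|^2)z_n\,\df t-\im\varepsilon_n(z_{n-1}+z_{n+1})\circ\df\beta ,
\]
and finite energy allows $|z_n|$ to grow geometrically. Compare two solutions. If their relative phases at the levels $n+1$, $n+2$ disagree, the noise drives their actions $|z_{n+1}|^2$ apart diffusively. The speed of rotation depends on the action, so the relative phases at the levels $n$, $n+1$ soon disagree as well. The times needed for these steps are summable. Solutions driven by Brownian motions with correlation $\theta<1$ always disagree at very high levels. Hence they disagree at a fixed level, uniformly as $\theta\to1$. This is impossible for a measurable function of $\beta$.

The main difficulty is that the argument has to cover every solution, about which nothing is known beyond a bound in $H^1$. We overcome it by the scale invariance of the Poincar\'e inequality in the plane, which keeps the oscillation of $u$ on each square bounded while its mean is large.

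We now relate Theorem~\ref{main} to the literature. Strong solutions of the stochastic NLS in $H^1(\R^d)$ were obtained by de Bouard, Debussche \cite{dBD}, Barbu, R\"ockner, Zhang \cite{BRZ}, and, for all subcritical powers under weak assumptions on the noise, by Sauerbrey, van Winden \cite{SvW}. For compact manifolds we refer to \cite{BM,BHW2}. Christ \cite{C} proved non-uniqueness for the deterministic periodic NLS below $L^2$. Non-uniqueness does not exclude strong solutions, as the work of Hofmanov\'a, Zhu, Zhu \cite{HZZ} on the stochastic Navier--Stokes equations shows. The classical equations without strong solutions, due to Tanaka, Tsirelson \cite{T1}, and Barlow \cite{B}, have discontinuous, path-dependent, or non-Lipschitz coefficients. We are not aware of an earlier semilinear SPDE with polynomial nonlinearity and linear noise which has martingale solutions but no strong one.

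Several ideas are borrowed from elsewhere. The use of times accumulating at zero goes back to \cite{T1}, and the test with correlated noises comes from the theory of noise sensitivity \cite{BKS,T2}. The picture of errors arriving from arbitrarily small scales is due to Lorenz \cite{L}; see \cite{MR} for a rigorous discrete model. The amplification of noise by shear appears in \cite{BG}. Domains of rooms and passages are classical, see e.g.\ \cite{HSS}.

Section 2 introduces the domain and proves a). Section 3 proves b). Section 4 constructs the approximate eigenfunctions, Section 5 derives the equations for their amplitudes, and Section 6 proves c).

\subsection*{Notational remarks}
\begin{itemize}
\item We set $\La_k=16^k$ and $\delta=1/100$, and $H^{-1}$ is the dual of $H^1=H^1(M)$.
\item The number $\eta>0$ is fixed and satisfies finitely many smallness conditions which depend only on $p$.
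\item Constants in $\lesssim$, $\eqsim$, and $O(\cdot)$ may depend on $\eta,\sigma,T,u_0$, and on the bound $L$ for the $H^1$-norm used below. They never depend on $n$, $k$, or $\theta$. As an exception, the constant in $O(\eta)$ is absolute.
\end{itemize}

\section{The Setting}

For $k\ge0$ let $R_k$ be an open square (a \emph{room}) of side $\eta^k$. For $k\ge1$ let $P_k$ be an open rectangle (a \emph{passage}) of length $\ell_k=\eta^k/\La_k$ and width $w_k=\ell_k/\La_k$. We line up $R_0,P_1,R_1,P_2,\dots$ along the $x_1$-axis, symmetric with respect to it and each touching the next. Let $M$ be the interior of the closure of their union.

The short sides of $P_k$ are called \emph{mouths}, and $\Sigma_k$ is the vertical segment through the center of $P_k$. Cutting $M$ along all $\Sigma_k$ yields \emph{cells} $C_k\supset R_k$ of area $m_k=\eta^{2k}(1+O(\La_k^{-3}))$. We write $u[\Sigma]$ for the mean of $u$ over a segment $\Sigma$, and
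\[
\av u_k=\frac1{m_k}\int_{C_k}u,\qquad \norm u_{q,k}=\Big(\frac1{m_k}\int_{C_k}|u|^q\Big)^{1/q},\qquad \mathcal E_k(u)=\int_{C_k}|\nabla u|^2 .
\]
On a passage, $u^\perp$ denotes $u$ minus its mean over vertical segments.

\begin{Lemma}\label{cells}
Let $u\in H^1(C_k)$ and $1\le q<\infty$.
\begin{itemize}
\item[a)] We have $|u[\Sigma]-\av u_k|\lesssim(k+1)\mathcal E_k(u)^{1/2}$ if $\Sigma$ is a mouth of $R_k$, and $|u[\Sigma]-\av u_k|\lesssim\La_k^{1/2}\mathcal E_k(u)^{1/2}$ if $\Sigma\in\{\Sigma_k,\Sigma_{k+1}\}$.
\item[b)] We have $\norm{u-\av u_k}_{q,k}\lesssim_q(1+\La_k^{1/2-3/q})\mathcal E_k(u)^{1/2}$. The factor is bounded for $q\le6$.
\item[c)] If $u\in H^1(M)$, then $|\av u_k|+\norm u_{q,k}+|P_k|^{-1/q}\norm u_{L^q(P_k)}\lesssim_q\La_k^{1/2}\norm u_{H^1}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $c$ be the mean of $u$ over $R_k$. The Sobolev--Poincar\'e and trace inequalities on squares are scale invariant. Hence $\norm{u-c}_{L^q(R_k)}\lesssim\eta^{2k/q}\mathcal E_k(u)^{1/2}$. Joining a mouth $\Sigma$ to $R_k$ by $O(k+1)$ nested squares of doubling size gives $|u[\Sigma]-c|\lesssim(k+1)\mathcal E_k(u)^{1/2}$.

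Mapping a half passage of $C_k$ onto the unit square multiplies the Dirichlet integral by at most $O(\La_k)$. So the difference of the means over its ends, and the normalized $L^q$-norm of $u-u[\Sigma]$ on it, are $O(\La_k^{1/2}\mathcal E_k(u)^{1/2})$. The half passages occupy a fraction $O(\La_k^{-3})$ of $C_k$. This proves b) with $c$ in place of $\av u_k$, and a) and b) follow. Summing the second estimate of a) over the first $k$ cells gives the bound for $\av u_k$, and then the rest of c).
\end{proof}

Let $V$ and $u_*$ be the continuous functions on $M$ which are affine on the passages and take the values
\[
V_k=(-1)^k\La_k^{-2\delta}\qquad\text{and}\qquad a_k=\La_k^{(1-\delta)/2}
\]
on $R_k$, respectively. Then $u_*\in H^1$, because $\sum_ka_k^2/\La_k<\infty$. Let $\mathcal D$ consist of all $w+\varepsilon u_*$, where $\varepsilon\ne0$ and $w\in H^1$ is constant to the right of some $\Sigma_k$.

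\begin{Lemma}\label{embedding}
The set $\mathcal D$ is dense in $H^1$, we have $V\in C(\overline M)\cap H^{1,q}(M)$ for some $q>2$, and Theorem~\ref{main} a) holds.
\end{Lemma}

\begin{proof}
By Lemma~\ref{cells} c), $\norm u^p_{L^p(C_k)}\lesssim(4^p\eta^2)^k\norm u_{H^1}^p$. If $4^p\eta^2<1$, compactness follows from Rellich's theorem on finitely many cells. The same lemma gives $\int_{P_k}|\nabla V|^2|u|^2\lesssim V_k^2\norm u_{H^1}^2$, so $V$ is a multiplier on $H^1$. Moreover $V_k\to0$, and $\norm{\nabla V}_{L^q}^q\lesssim\sum_k\ell_k^{2-q}/\La_k$ is finite for $q$ close to $2$.

Given $w\in H^1$, replace it by $w[\Sigma_k]$ to the right of $\Sigma_k$. In the left half of $P_k$, multiply $w^\perp$ by the affine function which is $1$ at the mouth and $0$ on $\Sigma_k$. Since $\norm{w^\perp}_{L^2(P_k)}\le w_k\norm{\nabla w}_{L^2(P_k)}$ and $\eta^{2k}\La_k\to0$, the resulting functions converge to $w$ in $H^1$. This proves the density.
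\end{proof}

From now on $\sigma$ is absorbed into $V$, and $F(u)=|u|^2u$.

\begin{Definition}
A \emph{martingale solution} on $[0,T]$ consists of a filtered probability space with the usual conditions, a Brownian motion $\beta$ for this filtration, and an adapted process $u$ with weakly continuous paths in $H^1$ such that, almost surely for all $t\le T$,
\begin{equation}\label{Ito}
u(t)=u_0-\int_0^t\Big[\im Au+\im F(u)+\tfrac12V^2u\Big]\df t'-\im\int_0^tVu\,\df\beta\qquad\text{in }H^{-1}.
\end{equation}
\end{Definition}

Such paths are bounded in $H^1$ and continuous in $L^2(M)$.

\section{Martingale solutions via a regularized equation}

We follow the scheme of \cite{BHW1,H}, with resolvents in place of spectral multipliers.

\begin{proof}[Proof of Theorem~\ref{main} b)]
\emph{Step 1.} The selfadjoint operators $S_k=(I+A/k)^{-1}$ map $H^{-1}$ to $H^1$. They are contractions on $L^2$ and $H^1$, and also on $L^4$ because the Neumann semigroup is sub-Markovian \cite[Chapter 4]{O}. They converge strongly to $I$ in these spaces. With $B_k=S_kVS_k$, consider
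\begin{equation}\label{reg}
\df u^k=-\im\big(Au^k+S_kF(S_ku^k)\big)\df t-\im B_ku^k\circ\df\beta,\qquad u^k(0)=u_0 .
\end{equation}
The group $e^{-\im tA}$ is unitary on $H^1$, and the other coefficients are locally Lipschitz on $H^1$. So there is a maximal mild solution in $H^1$.

Both $e^{\im tA}u^k$ and $S_ku^k$ are It\^o processes in $H^1$. Thus It\^o's formula applies to $\norm{u^k}_{L^2}^2$, which turns out to be constant, and to
\[
\mathcal H_k=\tfrac12\norm{u^k}_{H^1}^2+\tfrac14\norm{S_ku^k}_{L^4}^4 .
\]
The Hamiltonian drift terms in $\df\mathcal H_k$ cancel. For $j=1,2$ we have $\norm{B_k^jv}_{H^1}\lesssim\norm v_{H^1}$ and $\norm{S_kB_k^jv}_{L^4}\lesssim\norm{S_kv}_{L^4}$. Hence the remaining drift and the martingale coefficient are $O(\mathcal H_k)$, uniformly in $k$. The inequalities of Burkholder--Davis--Gundy and Gronwall show that $u^k$ is global and that all moments of $\sup_{t\le T}\norm{u^k(t)}_{H^1}$ are bounded uniformly in $k$.

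\emph{Step 2.} By \eqref{reg} and Kolmogorov's criterion, $(u^k)$ is also bounded in probability in $C^{1/4}([0,T],H^{-1})$. Since $H^1\hookrightarrow L^4$ is compact, the laws are tight on $C([0,T],L^4)$. By Skorohod's theorem, copies of a subsequence of $(u^k,\beta)$ converge almost surely. Along it, $S_kF(S_ku^k)\to F(u)$ in $H^{-1}$ and $B_k^ju^k\to V^ju$ in $L^2$, uniformly in time. The stochastic integrals converge in probability by \cite[Lemma 2.1]{DGT}. The limit solves \eqref{Ito} and inherits the moment bounds and the conservation of the $L^2$-norm. Being bounded in $H^1$ and continuous in $L^2$, it is weakly continuous in $H^1$.
\end{proof}

\section{About approximate eigenfunctions}

Set $\mu_k=1/(\La_km_k)$, so that $\mu_{k+1}/\mu_k\to1/(16\eta^2)$. The function $\ph_n$ below is close to $1$ from the $n$-th cell on and small before it.

\begin{Prop}\label{modes}
There are $n_1$ and $c>0$, depending on $\eta$, such that for every $n\ge n_1$ there exist real functions $\ph_n\in L^2(M)$, $\tilde\ph_n\in H^1$ and real numbers $\omega_n$, $f_{nk}$ with the following properties, where $\ph_{nk}=\av{\ph_n}_k$.
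\begin{itemize}
\item[a)] $\omega_n=\mu_n(1+O(\eta))$ and, for $n_1\le j<n$,
\[
\norm{\tilde\ph_n-\ph_n}_{L^2}+\norm{(A-\omega_n)\tilde\ph_n}_{H^{-1}}+|(\ph_j,\ph_n)_{L^2}|\lesssim e^{-cn^2}.
\]
\item[b)] $\omega_nm_k\ph_{nk}=f_{nk}-f_{n,k+1}$, $f_{n0}=0$, $\La_nf_{nn}=1$, and $\La_n|f_{nk}|\le\eta^{|k-n|}$.
\item[c)] For $k\ge n$ we have $\ph_{nk}=1+O(\eta)$ and $|\ph_{n,k+1}-\ph_{nk}|\le2\eta^{k+1-n}$. For $k<n$ we have $m_k|\ph_{nk}|\le4m_n\eta^{n-1-k}$. Moreover, $m_{n-1}\ph_{n,n-1}=-m_n(1+O(\eta))$.
\item[d)] $(1+m_k/m_n)\norm{\ph_n-\ph_{nk}}_{2,k}\lesssim n\La_n^{-1}\eta^{|k-n|}$.
\end{itemize}
\end{Prop}

\begin{proof}
\emph{Step 1: one cell.} Let $k\ge1$ and let $\omega m_k>0$ be small. For real fluxes $f_k,f_{k+1}$, consider the problem
\begin{equation}\label{cell}
\int_{C_k}\big(\nabla\ph\cdot\nabla\psi-\omega\ph\psi\big)=f_{k+1}\psi[\Sigma_{k+1}]-f_k\psi[\Sigma_k],\qquad\psi\in H^1(C_k).
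\end{equation}
By Lemma~\ref{cells} b), the form is coercive on functions of mean zero. So there is a unique solution. It is linear in the fluxes and continuous in $\omega$, and the choice $\psi=1$ gives
\begin{equation}\label{balance}
\omega m_k\av\ph_k=f_k-f_{k+1}.
\end{equation}

Put $\mathfrak f=|f_k|+|f_{k+1}|$. Let $h\in H^1(C_k)$ vanish on $R_k$ and be affine in $x_1$ on the two half passages, with slopes $f_k/w_k$ and $f_{k+1}/w_{k+1}$. Then $h[\Sigma_k]=-\La_kf_k/2$, $h[\Sigma_{k+1}]=\La_{k+1}f_{k+1}/2$, and $\norm h_{2,k}\lesssim\mathfrak f$.

The function $\ph-h$ solves \eqref{cell} with $\Sigma_k,\Sigma_{k+1}$ replaced by the mouths of $R_k$ and with the additional term $\omega\int h\psi$ on the right. Testing with its mean-free part and using Lemma~\ref{cells}, we get $\mathcal E_k(\ph-h)^{1/2}\lesssim k\mathfrak f$. Consequently,
\begin{equation}\label{osc}
\norm{\ph-\av\ph_k}_{2,k}\lesssim k\mathfrak f,\qquad \ph[\Sigma]=\av\ph_k+h[\Sigma]+O(k\La_k^{1/2}\mathfrak f)\quad\text{for }\Sigma\in\{\Sigma_k,\Sigma_{k+1}\}.
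\end{equation}
Hence the solutions on $C_{k-1}$ and $C_k$ have the same mean over $\Sigma_k$ if and only if
\begin{equation}\label{match}
\av\ph_k-\av\ph_{k-1}=\La_kf_k+\epsilon_k .
\end{equation}
Here $\epsilon_k$ is a continuous function of $(\omega,f_{k-1},f_k,f_{k+1})$ which satisfies
\[
|\epsilon_k|\lesssim k\La_k^{1/2}(|f_{k-1}|+|f_k|+|f_{k+1}|).
\]

\emph{Step 2: the fluxes.} Choose $\gamma=\gamma(\eta)\in(0,1/2)$ so small that $k_0=k_0(n)=\lceil(1-\gamma)n\rceil$ satisfies $\mu_n/\mu_{k_0}\le\La_{k_0}^{1/4}$ for large $n$. If $\omega\le2\mu_n$ and $k\ge k_0$, then $\omega m_k\le2\La_{k_0}^{-3/4}$, so Step 1 applies.

Define $b_n=1$, $b_k=8b_{k+1}\mu_k/\mu_n$ for $k_0\le k<n$, and $b_k=8m_k/m_n$ for $k>n$. Then
\begin{equation}\label{b}
b_k\le\eta^{(n-k)(n-k+1)/2}\quad(k<n),\qquad b_k\le9\eta^{2(k-n)}\quad(k>n).
\end{equation}
Let $\mathcal K$ be the set of all $(\omega,(f_k)_{k\ge k_0})$ with
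\[
\omega\in[\mu_n/2,2\mu_n],\qquad f_{k_0}=0,\qquad \La_nf_n=1,\qquad \La_n|f_k|\le b_k .
\]
It is convex and compact in the product topology. For a point of $\mathcal K$, set
\[
x_k=\frac{f_k-f_{k+1}}{\omega m_k}\quad(k_0\le k<n),\qquad x_k=x_{k-1}+\La_kf_k+\epsilon_k\quad(k\ge n).
\]
For $k<n$ we have $|x_k|\le4b_{k+1}m_n/m_k$. For large $n$, it follows that $x_n=1+O(\eta)$, and \eqref{b} gives $|x_k-x_{k-1}|\le2\eta^{k-n}$ for $k>n$.

Now keep $f_{k_0}$ and $f_n$ and define
\[
\hat f_k=\frac{x_k-x_{k-1}-\epsilon_k}{\La_k}\ \ (k_0<k<n),\qquad \hat f_k=\omega\sum_{j\ge k}m_jx_j\ \ (k>n),\qquad \hat\omega=\frac{f_n}{\sum_{j\ge n}m_jx_j}.
\]
Then $\hat\omega=\mu_n(1+O(\eta))$, and $\La_n|\hat f_k|\le4m_k/m_n\le b_k$ for $k>n$. For $k_0<k<n$ we use $\mu_k/\mu_n\ge\La_k^{-1/4}$ to get
\[
\La_n|\hat f_k|\le\frac{\mu_k}{\mu_n}\Big(4b_{k+1}+4b_k\frac{m_k}{m_{k-1}}\Big)+O(k\La_k^{-1/2})\,b_{k+1}\le b_k .
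\]
Thus we have a continuous map of $\mathcal K$ into itself. By Tychonoff's theorem it has a fixed point $(\omega_n,(f_{nk})_k)$.

Let $\ph_n$ be the solution of \eqref{cell} on each $C_k$ with $k\ge k_0$. For $k<k_0$ put $\ph_n=0$ on $C_k$ and $f_{nk}=0$. At the fixed point, \eqref{balance} gives $\ph_{nk}=x_k$, and \eqref{match} holds for all $k>k_0$. Items b) and c) and the formula for $\omega_n$ follow. Item d) follows from \eqref{osc} and \eqref{b}. Also by \eqref{b},
\begin{equation}\label{cut}
\norm{\ph_n}_{H^1(C_{k_0})}+|\ph_n[\Sigma_{k_0}]|\lesssim e^{-cn^2},
\end{equation}
where the trace is taken from the right.

\emph{Step 3: gluing.} Sum \eqref{cell} over $k\ge k_0(n)$. The right hand sides telescope if the test function has matching means over the $\Sigma_k$. There is no term at infinity, since $|f_{nk}|\lesssim_n\eta^{2k}$ and the means grow at most like $4^k$. Hence
\begin{equation}\label{broken}
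\sum_k\int_{C_k}\big(\nabla\ph_n\cdot\nabla\psi-\omega_n\ph_n\psi\big)=0
\end{equation}
for $\psi\in H^1$ and for $\psi=\ph_j$ with $j<n$. Testing the equations for $\ph_j$ with $\ph_n$ on the same cells and subtracting, we find
\[
(\omega_n-\omega_j)\,|(\ph_j,\ph_n)_{L^2}|=\big|f_{j,k_0(n)}\,\ph_n[\Sigma_{k_0(n)}]\big|\lesssim e^{-cn^2}.
\]

Let $s_k$ be the abscissa of $\Sigma_k$. On each half of $P_k$, the normal derivative of $\ph_n$ on $\Sigma_k$ is constant. So $\ph_n^\perp$ is a cosine series in $x_2$ whose coefficients are multiples of $\cosh(\lambda(x_1-s_k))$ with $\lambda\ge1/w_k$. Its $H^1$-norm on the part $|x_1-s_k|\le\ell_k/4$ is therefore $O(e^{-\La_k/5})$.

For $k>k_0$, multiply $\ph_n^\perp$ on this part by $4|x_1-s_k|/\ell_k$. To the right of $\Sigma_{k_0}$, do the same with $\ph_n$ itself. The resulting function $\tilde\ph_n$ belongs to $H^1$. By \eqref{cut}, it differs from $\ph_n$ by $O(e^{-cn^2})$ in the cellwise $H^1$-norm, after decreasing $c$. Now \eqref{broken} yields the remaining estimates in a).
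\end{proof}

We record the following consequences of c):
\begin{equation}\label{weights}
|\ph_{nk}|\lesssim\min\{1,\eta^{n-k}\},\qquad m_k|\ph_{nk}|\lesssim m_n\eta^{|k-n|},\qquad N_n:=\sum_km_k\ph_{nk}^2=m_n(1+O(\eta)).
\end{equation}
For $n\ge n_1$ and $u\in H^1$, define the \emph{amplitudes} and the \emph{residuals}
\[
z_n=z_n(u)=\frac1{N_n}\int_Mu\,\tilde\ph_n,\qquad\varrho_k=\av u_k-\sum_{j\ge n_1}z_j\ph_{jk}.
\]

\begin{Lemma}\label{pairing}
Let $\norm u_{H^1}\le L$.
\begin{itemize}
\item[a)] For $j=0,1,2$,
\[
\frac1{N_n}\int_M V^ju\,\tilde\ph_n=\frac1{N_n}\sum_km_k\ph_{nk}V_k^j\av u_k+O(n/\La_n).
\]
In particular, the left hand side is $O(\La_n^{1/2-2j\delta})$, and $|z_n|\lesssim\La_n^{1/2}$.
\item[b)] We have
\[
\frac1{N_n}\int_M F(u)\,\tilde\ph_n=\frac1{N_n}\sum_km_k\ph_{nk}F(\av u_k)+O\Big(n+\sum_k\eta^{|k-n|}\mathcal E_k(u)|\av u_k|\Big).
\]
\item[c)] We have $|\varrho_k|\lesssim1$, and $|\varrho_k-\varrho_l|\lesssim\La_l^{-0.95}$ for $k\ge l$.
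\item[d)] If $u\in\mathcal D$, then $|z_n|\eqsim a_n$ for large $n$.
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Step 1.} For $g\in L^2(M)$ and numbers $g_k$,
\[
\int_{C_k}g\ph_n=m_k\ph_{nk}\av g_k+\int_{C_k}(g-g_k)(\ph_n-\ph_{nk}).
\]
By Proposition~\ref{modes} and \eqref{weights}, the difference of $N_n^{-1}\int g\tilde\ph_n$ and $N_n^{-1}\sum_km_k\ph_{nk}g_k$ is therefore bounded by a constant times
\[
\sum_k\eta^{|k-n|}\Big(|\av g_k-g_k|+\frac n{\La_n}\norm{g-g_k}_{2,k}\Big)+\frac{\norm g_{L^2}}{\La_n}.
\]
For $g=V^ju$ and $g_k=V_k^j\av u_k$, Lemma~\ref{cells} gives $|\av g_k-g_k|\lesssim\La_k^{-5/2}$ and $\norm{g-g_k}_{2,k}\lesssim1$. This proves a).

For $g=F(u)$ and $g_k=F(\av u_k)$, the terms linear in $u-\av u_k$ have mean zero. So Lemma~\ref{cells} b) gives $|\av g_k-g_k|\lesssim\mathcal E_k(u)|\av u_k|+1$ and $\norm{g-g_k}_{2,k}\lesssim\La_k$. This proves b).

For $u=w+\varepsilon u_*\in\mathcal D$, item a) and Proposition~\ref{modes} c) show $z_n=\varepsilon(a_n-a_{n-1}+O(\eta)a_n)+o(a_n)$. This proves d).

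\emph{Step 2.} For $j\ne n$, Proposition~\ref{modes} a) and d) give
\[
\Big|\sum_km_k\ph_{jk}\ph_{nk}\Big|\lesssim e^{-c\max\{j,n\}^2}+m_n\frac n{\La_n}\frac j{\La_j}.
\]
Together with a), this yields $\sum_km_k\ph_{nk}\varrho_k=O(m_nn/\La_n)$. We insert Proposition~\ref{modes} b) and sum by parts. With $d_k=|\varrho_k-\varrho_{k-1}|$, we obtain
\[
d_n\le\sum_{k\ne n}\eta^{|k-n|}d_k+O(\La_n^{-0.95}).
\]
This is trivially true also for $n<n_1$. We know that $d_k\lesssim\La_k^{1/2}$. The convolution on the right has norm at most $1/2$ on sequences bounded by $\La_k^{1/2}$, and also on sequences bounded by $\La_k^{-0.95}$. Iteration gives $d_n\lesssim\La_n^{-0.95}$, and c) follows.
\end{proof}

\section{Averaged equations for the amplitudes}

Let $u$ be a martingale solution with $u_0\in\mathcal D$, let $L>\norm{u_0}_{H^1}$, and set
\[
\tau_L=T\wedge\inf\{t:\norm{u(t)}_{H^1}>L\}.
\]
The norm is lower semicontinuous in $t$. So $\tau_L$ is a stopping time, and $\norm{u(t)}_{H^1}\le L$ on $[0,\tau_L]$. Fix a stopping time $\tau\le\tau_L$. All identities below hold on $[0,\tau]$, and all processes are extended as constants after $\tau$. The \emph{level} $n$ is always large.

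\begin{Definition}
A quantity is \emph{tame} if it is $\lesssim C^n$, and \emph{negligible} if it is $\lesssim C^n\eta^{cn}$, with absolute constants $C,c>0$.

Let $h_n=\eta^{1.85n}$. A process $S$ is \emph{slow} at level $n$ if it has a deterministic tame bound and $\E|S(t+h)-S(t)|$ is negligible, uniformly in $t$ and $0<h\le h_n$.

A process is \emph{fast} at level $n$ if it is a sum of polynomially many terms $S(t)e^{\im\lambda t}$, with $S$ slow and $\lambda\in\R$ deterministic, $|\lambda|\ge\pi/h_n$. The letter $\Phi$ denotes fast processes.
\end{Definition}

Only finitely many negligible bounds occur. We take $\eta$ so small that all of them are $\lesssim\La_n^{-1}$. Products of slow processes are slow, and the product of a slow and a fast process is fast. A bounded Lipschitz function of It\^o processes with tame coefficients is slow.

\begin{Lemma}\label{averaging}
If $\Phi$ is fast, then $\E\sup_{t\le\tau}\big|\int_0^t\Phi\,\df t'\big|$ is negligible.
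\end{Lemma}

\begin{proof}
With $h=\pi/|\lambda|\le h_n$, a shift of the variable by $h$ gives
\[
2\Big|\int_0^tS(t')e^{\im\lambda t'}\df t'\Big|\le\int_0^T|S(t'+h)-S(t')|\,\df t'+2h\sup|S|.\qedhere
\]
\end{proof}

We collect the part of $u$ which lies far below level $n$ in one additional amplitude,
\[
z_0=\varrho_{\lceil0.9n\rceil},\qquad\omega_0=0,\qquad\ph_{0k}=1 .
\]
Furthermore, we set
\[
I_n=\{0\}\cup\{n_1,\dots,2n\},\qquad J_n=\{j:|j-n|\le n/20\},\qquad Z_j=e^{\im\omega_jt}z_j .
\]
Since $\omega_{j+1}\ge100\,\omega_j$, we have the following rule.
\begin{itemize}
\item[(R)] Cancel equal terms in $\omega_a+\omega_b-\omega_c-\omega_d$. If the largest remaining index is $K\ge0.95n$, then the modulus of this sum is at least $\omega_K/2\ge\pi/h_n$.
\end{itemize}

\begin{Lemma}\label{slow}
\begin{itemize}
\item[a)] The processes $Z_j$, $j\in I_n$, are slow at level $n$.
\item[b)] Let $U_k=\sum_{j\in I_n}z_j\ph_{jk}$. Then $|U_k|\lesssim\La_k^{1/2}$, and for $\nu\in J_n$ and $r\in\{0,1\}$,
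\[
\sum_k\eta^{|k-\nu|}\La_k^r\,|\av u_k-U_k|\lesssim\La_\nu^r\La_n^{-0.85}.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Testing \eqref{Ito} with $\tilde\ph_j$ for $j\ge n_1$ gives, by Proposition~\ref{modes} a) and Lemma~\ref{pairing} a),
\begin{equation}\label{dz}
\df z_j=\Big(-\im\omega_jz_j-\frac\im{N_j}\int_MF(u)\tilde\ph_j+O(\La_j^{1/2-4\delta})\Big)\df t-\im G_j\,\df\beta,
\end{equation}
where $G_j=N_j^{-1}\int Vu\,\tilde\ph_j=O(\La_j^{1/2-2\delta})$. By Lemma~\ref{pairing} b), $Z_j$ has tame coefficients for $n_1\le j\le2n$, so it is slow.

Next, the martingale part of $u(t+h)-u(t)$ has size $O(h^{1/2})$ in $H^1$, in the mean square sense. The drift part is $O(h)$ in $H^{-1}$, and it is bounded in $H^1$ by $2L$ plus the norm of the martingale part. By interpolation, $\E\norm{u(t+h)-u(t)}_{L^2}\lesssim h^{1/2}$. For $h\le h_n$ and $j\le0.91n$, the increments of $\av u_j$ and $z_j$ thus have mean $\lesssim h^{1/2}\eta^{-j}\le\eta^{0.015n}$. The terms with $j>0.91n$ in the definition of $\varrho_{\lceil0.9n\rceil}$ have a negligible sum by \eqref{weights}. Hence $Z_0$ is slow.

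For b), note that $\av u_k-U_k=\varrho_k-z_0+\sum_{j>2n}z_j\ph_{jk}$. If $0.9n\le k\le1.5n$, this is $O(\La_n^{-0.85})$ by Lemma~\ref{pairing} c) and \eqref{weights}. For the other $k$ it is $O(\La_k^{1/2})$, and their weighted sum is negligible.
\end{proof}

For $\nu\in\{n,n+1\}$ and $j,s,l\in I_n$, put
\[
\Gamma^\nu_{jsl}=\frac1{N_\nu}\sum_km_k\ph_{\nu k}\ph_{jk}\ph_{sk}\ph_{lk},\qquad\Omega_\nu=2\sum_{s,l\in I_n}\Gamma^\nu_{\nu sl}\bar z_sz_l-\Gamma^\nu_{\nu\nu\nu}|z_\nu|^2 .
\]
The coefficients $\Gamma^\nu_{jsl}$ are real, bounded, and symmetric in the lower indices. In particular, $\Omega_\nu$ is real.

\begin{Prop}\label{amplitude}
For $\nu\in\{n,n+1\}$ we have
\begin{equation}\label{dZ}
\df Z_\nu=(-\im\Omega_\nu Z_\nu+\Phi+D_\nu)\,\df t-\im e^{\im\omega_\nu t}G_\nu\,\df\beta,
\end{equation}
where
\[
|D_\nu|\lesssim\La_n^{1/2-4\delta}+\sum_k\eta^{|k-n|}\mathcal E_k(u)|\av u_k|\lesssim\La_n^{1/2}.
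\]
In particular,
\begin{equation}\label{action}
\df|z_n|^2=\big(\Phi+2\Real(\bar Z_nD_n)+|G_n|^2\big)\df t+2\Imag(\bar z_nG_n)\,\df\beta .
\end{equation}
\end{Prop}

\begin{proof}
In \eqref{dz} we apply Lemma~\ref{pairing} b) and then replace $\av u_k$ by $U_k$. By Lemma~\ref{slow} b), this replacement costs $O(\La_n^{0.15})$. The nonlinear term becomes
\[
\sum_{j,s,l}\Gamma^\nu_{jsl}z_j\bar z_sz_l=\Omega_\nu z_\nu-\sum_{s\ne\nu}\Gamma^\nu_{\nu s\nu}z_\nu^2\bar z_s+\sum_{j,l\ne\nu}\sum_s\Gamma^\nu_{jsl}z_j\bar z_sz_l .
\]
After multiplication by $e^{\im\omega_\nu t}$, each term of the last two sums is a slow process times $e^{\im(\omega_\nu+\omega_s-\omega_j-\omega_l)t}$, with $j=l=\nu$ in the first of them. The index $\nu$ survives the cancellation, so these sums are fast by (R). Formula \eqref{action} follows from It\^o's formula, because $\Omega_n$ is real.
\end{proof}

We next show that no solution can empty the high levels.

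\begin{Prop}\label{lower}
Almost surely, $\sup_{t\le\tau_L}\big||z_n(t)|^2-|z_n(0)|^2\big|/a_n^2\to0$ as $n\to\infty$.
\end{Prop}

\begin{proof}
Let $\alpha_n=|z_n|^2/a_n^2$ and $\tau=\tau_L$, and recall that $a_n^2=\La_n^{1-\delta}$. By \eqref{action}, Lemma~\ref{averaging}, and Doob's inequality,
\begin{equation}\label{alpha}
|\alpha_n(t)-\alpha_n(0)|\lesssim\xi_n+\int_0^t\alpha_n^{1/2}\sum_k\eta^{|k-n|}\mathcal E_k(u)\frac{|\av u_k|}{a_n}\,\df t',
\end{equation}
where the random variables $\xi_n\ge0$ satisfy $\E\xi_n\lesssim\La_n^{-\delta}$. Thus $\xi_n\to0$ almost surely.

For $N\in\mathbb N$ let $W_j=\max\{1,2^{j-N}\}$ and $y_N(t)=\sup_j\alpha_j(t)/W_j$. This function is bounded, since $\alpha_j\lesssim\La_j^\delta\le2^j$. Lemma~\ref{pairing} c) and \eqref{weights} give
\[
|\av u_k|\lesssim1+\sum_j|z_j||\ph_{jk}|\lesssim1+a_k(W_ky_N)^{1/2}.
\]
As $\mathcal E_k(u)\le L^2$, the integrand in \eqref{alpha} is $\lesssim W_n(1+y_N)$, uniformly in $N$. Gronwall's lemma bounds $y_N$ by a finite random constant which does not depend on $N$. Hence $\sup_{n,t}\alpha_n(t)<\infty$ almost surely.

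The integral in \eqref{alpha} is now bounded by a random constant times
\[
\sum_k\eta^{|k-n|/2}\int_0^\tau\mathcal E_k(u)\,\df t .
\]
This tends to zero because $\sum_k\int_0^\tau\mathcal E_k(u)\,\df t\le TL^2$.
\end{proof}

The relative phase of the levels $n$ and $n+1$ is carried by $\Pi_n=\bar Z_nZ_{n+1}$. Its speed of rotation turns out to be the continuous functional
\[
Q_n(u)=\sum_{j\in J_n}g_j|z_j(u)|^2,\qquad g_j=(2-\delta_{j,n+1})\Gamma^{n+1}_{n+1,jj}-(2-\delta_{jn})\Gamma^n_{njj},
\]
where $\delta_{jn}$ is Kronecker's symbol.

\begin{Prop}\label{shear}
\begin{itemize}
\item[a)] $\df\Pi_n=\big(-\im Q_n(u)\Pi_n+\Phi+O(\La_n)\big)\df t+O(\La_n)\,\df\beta$.
\item[b)] There is an It\^o process $\tilde Q_n$ such that $\E\sup_{t\le\tau}|Q_n(u)-\tilde Q_n|$ is negligible and
\[
\df\tilde Q_n=O(\La_n)\,\df t+H_n\,\df\beta,\qquad|H_n|\lesssim\La_n .
\]
\item[c)] There are deterministic real numbers $\kappa_n$ and $c_{jl}$ with $|\kappa_n|\eqsim\La_n^{-2\delta}$ and $c_{jl}=O(1)$ such that
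\[
H_n=\kappa_n\Imag(\bar z_{n+1}z_{n+2})+\sum_{\substack{j,l\in I_n\\ \{j,l\}\ne\{n+1,n+2\}}}c_{jl}\Imag(\bar z_jz_l)+O(1).
\]
\end{itemize}
\end{Prop}

\begin{proof}
\emph{Step 1.} With $K=\max\{s,l\}$, we claim that
\begin{equation}\label{Gamma}
|\Gamma^{n+1}_{n+1,sl}-\Gamma^n_{nsl}|\lesssim\eta^{|K-n|/2}.
\end{equation}
If $K>n$, both terms are $O(m_K/m_n)$ by \eqref{weights}. Let $K\le n$. The number $\Gamma^\nu_{\nu sl}$ is an average of $\ph_{sk}\ph_{lk}$ over $k$, with weights which sum to one and are $O(\eta^{|k-n|})$. By Proposition~\ref{modes} c), $\ph_{sk}\ph_{lk}$ differs from its limit as $k\to\infty$ by $O(\min\{1,\eta^{k-K}\})$. This proves \eqref{Gamma}.

It follows that the terms of $\Omega_{n+1}-\Omega_n$ with $K\notin J_n$ have a negligible sum. Those with $K\in J_n$ and $s\ne l$ are fast by (R). The remaining ones add up to $Q_n(u)$. Now a) follows from \eqref{dZ} and the product rule.

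\emph{Step 2.} For each $j\in J_n$, apply \eqref{action} at level $j$ and remove the integral of the fast process by Lemma~\ref{averaging}. The remaining drift is $O(\La_j)$. By \eqref{Gamma}, $\sum_j|g_j|\La_j\lesssim\La_n$. This gives b) with $H_n=2\sum_{j\in J_n}g_j\Imag(\bar z_jG_j)$.

\emph{Step 3.} Let $V_{jl}=\sum_km_kV_k\ph_{jk}\ph_{lk}$. By Lemma~\ref{pairing} a) and Lemma~\ref{slow} b),
\[
G_j=\frac1{N_j}\sum_{l\in I_n}V_{jl}z_l+O(\La_n^{-0.85}),\qquad j\in J_n .
\]
This yields the expansion in c) with
\[
\kappa_n=2V_{n+1,n+2}\Big(\frac{g_{n+1}}{N_{n+1}}-\frac{g_{n+2}}{N_{n+2}}\Big).
\]
Proposition~\ref{modes} c) shows that
\[
g_{n+1}=1+O(\eta),\qquad g_{n+2}=\frac{2N_{n+2}}{N_{n+1}}(1+O(\eta)),
\]
\[
V_{n+1,n+2}=m_{n+2}\big(V_{n+2}-V_{n+1}+O(\eta)|V_n|\big).
\]
So the bracket equals $-(1+O(\eta))/N_{n+1}$. Since the signs of the $V_k$ alternate, $|\kappa_n|\eqsim|V_n|\eqsim\La_n^{-2\delta}$.
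\end{proof}

\section{Passing from small scales to a fixed scale}

For a large integer $n_0$, we define the stopping time
\[
\tau_{L,n_0}(u)=\tau_L\wedge\inf\{t:|z_n(t)|<|z_n(0)|/2\text{ for some }n\ge n_0\}.
\]
It is a measurable functional of the path of $u$. By Lemma~\ref{pairing} d) and Proposition~\ref{lower},
\begin{equation}\label{stop}
\lim_{L\to\infty}\limsup_{n_0\to\infty}\Prob\big(\tau_{L,n_0}(u)<T\big)=0 .
\end{equation}

\begin{Prop}\label{decorrelation}
Let $u_0\in\mathcal D$ and $\theta\in[0,1)$. Let $(\beta,\tilde\beta)$ be a two-dimensional Brownian motion for some filtration, and let $\beta'=\theta\beta+\sqrt{1-\theta^2}\,\tilde\beta$. Let $u$ and $u'$ be solutions for this filtration with initial value $u_0$, driven by $\beta$ and $\beta'$. Put $\tau=\tau_{L,n_0}(u)\wedge\tau_{L,n_0}(u')$ and $r_n=\La_n^{5/6}$. Then, for all $n\ge n_0$,
\[
\E\int_0^\tau\mathbf 1\big\{|Q_n(u)-Q_n(u')|\le r_n/2\big\}\,\df t\lesssim\La_n^{-1/10},
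\]
with a constant independent of $\theta$.
\end{Prop}

\begin{proof}
Primes mark quantities which belong to $u'$. Let $Y_n=\tilde Q_n-\tilde Q_n'$. Fix a smooth $\chi\colon\R\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The process $\chi_n=\chi(Y_n/r_n)$ is slow at the levels $n-1$, $n$, and $n+1$.

\emph{Step 1: $Y_n$ has little quadratic variation near zero.} Let $\psi''=\chi(\cdot/r_n)$ and $\psi'(0)=0$, so that $|\psi'|\le2r_n$. It\^o's formula for $\psi(Y_n)$ and Proposition~\ref{shear} b) give
\begin{equation}\label{occupation}
\E\int_0^\tau\chi_n\,\df\av{Y_n}\lesssim r_n\La_n=\La_n^{11/6}.
\end{equation}

\emph{Step 2: a lower bound for the quadratic variation.} We have $\df\av{Y_n}=\mathfrak q(H,H)\,\df t$, where $H=(H_n,H_n')$ and $\mathfrak q$ is the positive semidefinite form
\[
\mathfrak q(x,y)=x_1y_1+x_2y_2-\theta(x_1y_2+x_2y_1).
\]
Let $v=\kappa_n\big(\Imag(\bar z_{n+1}z_{n+2}),\Imag(\bar z_{n+1}'z_{n+2}')\big)$. Then $\mathfrak q(H,H)\ge\mathfrak q(v,v)+2\mathfrak q(v,H-v)$.

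By Proposition~\ref{shear} c), the last term is $O(\La_n)$ plus terms with frequencies $\pm(\omega_j+\omega_{n+1}-\omega_l-\omega_{n+2})$, where $\{j,l\}\ne\{n+1,n+2\}$. At least one of the indices $n+1$, $n+2$ survives the cancellation, so these terms are fast by (R). In $\mathfrak q(v,v)$ we use $2\Imag a\Imag b=\Real(a\bar b)-\Real(ab)$; the products of the second kind are fast as well. With $\Theta=\Pi_{n+1}\overline{\Pi_{n+1}'}$, we arrive at
\begin{equation}\label{QV}
\frac{\df\av{Y_n}}{\df t}\ge\frac{\kappa_n^2}2\Big(|\Pi_{n+1}|^2+|\Pi'_{n+1}|^2-2\theta\Real\Theta\Big)+\Phi-O(\La_n).
\end{equation}
By the definition of $\tau$, we also have
\begin{equation}\label{size}
\kappa_n^2\big(|\Pi_{n+1}|^2+|\Pi'_{n+1}|^2\big)\gtrsim\La_n^{2-6\delta}\qquad\text{for }t<\tau .
\end{equation}

\emph{Step 3: $\Theta$ averages out when $Y_{n+1}$ is large.} Proposition~\ref{shear} a) at level $n+1$ gives
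\[
\df\Theta=\Big(-\im\big(Q_{n+1}(u)-Q_{n+1}(u')\big)\Theta+\Phi+O(\La_n^2)\Big)\df t+O(\La_n^2)\,\df\beta+O(\La_n^2)\,\df\tilde\beta,
\]
and $|\Theta|\lesssim\La_n^2$. Let $X=\chi_n(1-\chi_{n+1})/Y_{n+1}$. This is a smooth function of $(Y_n,Y_{n+1})$ whose derivatives of order $j\le2$ are $O(r_n^{-1-j})$.

We apply It\^o's formula to $X\Theta$ and take expectations. The term $X\Phi$ is fast, so its contribution is negligible by Lemma~\ref{averaging}. Replacing $Q_{n+1}(u)-Q_{n+1}(u')$ by $Y_{n+1}$ also causes a negligible error. Therefore
\begin{equation}\label{rotation}
\Big|\E\int_0^\tau\chi_n(1-\chi_{n+1})\Theta\,\df t\Big|\lesssim\La_n^2\Big(\frac1{r_n}+\frac{\La_n}{r_n^2}+\frac{\La_n^2}{r_n^3}\Big)\lesssim\La_n^{3/2}.
\end{equation}

\emph{Step 4: the induction.} Set $\pi_n=\E\int_0^\tau\chi_n\,\df t$. Multiply \eqref{QV} by the slow process $\chi_n(1-\chi_{n+1})$, which lies between $0$ and $\chi_n$, and integrate. Lemma~\ref{averaging}, \eqref{occupation}, \eqref{size}, and \eqref{rotation} yield
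\[
\pi_n-\pi_{n+1}\le\E\int_0^\tau\chi_n(1-\chi_{n+1})\,\df t\lesssim\La_n^{11/6-2+6\delta}\le\La_n^{-1/10},
\]
uniformly in $\theta$.

On the other hand, the bracket in \eqref{QV} is at least $(1-\theta)(|\Pi_{n+1}|^2+|\Pi'_{n+1}|^2)$. Multiplying \eqref{QV} by $\chi_n$ thus gives $(1-\theta)\pi_n\lesssim\La_n^{-1/10}$. So $\pi_n\to0$ for each fixed $\theta<1$. Consequently,
\[
\pi_n=\sum_{j\ge n}(\pi_j-\pi_{j+1})\lesssim\La_n^{-1/10}
\]
uniformly in $\theta$.

Finally, if $|Q_n(u)-Q_n(u')|\le r_n/2$, then either $\chi_n=1$ or $|Q_n(u)-Q_n(u')-Y_n|>r_n/2$. The second event has negligible probability by Proposition~\ref{shear} b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} c)]
\emph{Step 1.} Let $(u,\beta)$ be a martingale solution, and let $\mathsf K(\beta,\cdot)$ be the conditional law of $u$ on $C([0,T],L^2)$ given $\beta$. For $\theta\in[0,1]$, take $\beta,\tilde\beta,\beta'$ as in Proposition~\ref{decorrelation}. Given these, draw $u$ and $u'$ independently from $\mathsf K(\beta,\cdot)$ and $\mathsf K(\beta',\cdot)$. Call the resulting law $\Prob_\theta$.

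The increments of $\beta$ after time $t$ are independent of $(u,\beta)|_{[0,t]}$. So, on events which depend on the path up to time $t$, the kernel $\mathsf K(\beta,\cdot)$ depends only on $\beta|_{[0,t]}$. As in the Yamada--Watanabe construction \cite[Section IV.1]{IW}, it follows that $(\beta,\tilde\beta)$ is a Brownian motion for the joint filtration and that $u$ and $u'$ are solutions. Hence Proposition~\ref{decorrelation} applies for $\theta<1$.

\emph{Step 2.} Partition $\R$ into intervals $\mathcal I_j$ of length $r_n/2$, and let
\[
k_{j,t}(\beta)=\mathsf K\big(\beta,\{u:\ t<\tau_{L,n_0}(u),\ Q_n(u(t))\in\mathcal I_j\}\big).
\]
Proposition~\ref{decorrelation} implies that, for all $\theta<1$,
\[
\int_0^T\sum_j\E\big[k_{j,t}(\beta)k_{j,t}(\beta')\big]\df t\lesssim\La_n^{-1/10}.
\]
For every bounded measurable function $k$, we have $\E[k(\beta)k(\beta')]\to\E[k(\beta)^2]$ as $\theta\to1$. Indeed, this is clear for bounded continuous $k$, and such functions are dense in $L^2$ of the Wiener measure. By Fatou's lemma, the last estimate holds also for $\theta=1$.

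If $u(t)=u'(t)$, then $Q_n(u(t))$ and $Q_n(u'(t))$ lie in the same interval. Hence
\[
\int_0^T\Prob_1\big(u(t)=u'(t)\big)\df t\le O(\La_n^{-1/10})+2T\,\Prob\big(\tau_{L,n_0}(u)<T\big).
\]
We let $n\to\infty$, then $n_0\to\infty$, and then $L\to\infty$. By \eqref{stop}, $\Prob_1(u(t)=u'(t))=0$ for almost every $t$.

Under $\Prob_1$, the processes $u$ and $u'$ are conditionally independent and identically distributed given $\beta$. So $\Prob_1(u(t)=u'(t))$ is the expected sum of the squared masses of the atoms of the conditional law of $u(t)$. This law is therefore almost surely atomless. For a strong solution it would be a Dirac measure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A martingale solution exists by Theorem~\ref{main} b). Under $\Prob_1$, the processes $u$ and $u'$ are solutions with the same noise and the same initial value which differ almost surely. A limit in probability of $\beta$-measurable processes is $\beta$-measurable, so by Theorem~\ref{main} c) it cannot be a martingale solution.
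\end{proof}

\end{document}
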